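# The Han–Kobayashi dichotomy beyond two encoders

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 1987 Han and Kobayashi characterized the functions of two separately encoded i.i.d. sources for which Slepian–Wolf coding is optimal under every positive distribution. The problem has remained open for more encoders, even for three binary sources. We solve it for three encoders and arbitrary finite alphabets. We also solve it for any number of encoders when the decoder may have side information. Without side information, we show that the latter classification remains correct up to a bounded number of entries of the function table, and that exact classification is coNP-hard when the number of encoders is unbounded.

## 1. The problem and the results

Let $L\ge2$ and $\mathcal X=\mathcal X_1\times\dots\times\mathcal X_L$, where each alphabet is finite and has at least two letters. Let $f$ be a function on $\mathcal X$, and let $X(1),\dots,X(n)$ be i.i.d. with law $P$. Terminal $l$ observes $X_l^n$ and sends a message $M_l$ of rate $R_l$. The decoder must output $f(X(1)),\dots,f(X(n))$ with block error probability tending to zero. Logarithms are to base 2.

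Reproducing all the sources achieves the Slepian–Wolf region [1, 2]:
$$\sum_{l\in A}R_l\ge H(X_A\mid X_{A^c})\qquad(\emptyset\ne A\subseteq[L]).\tag{1}$$
Call $f$ **SW-optimal** if, for every strictly positive $P$, no rate tuple outside (1) is achievable.

In the version **with side information**, the pairs $(X(i),S(i))$ are i.i.d. with a strictly positive law on $\mathcal X\times\mathcal S$, where $\mathcal S$ is finite. The decoder knows $S^n$, and the entropies in (1) are also conditioned on $S$.

### Terminology

A *fiber* of a function is a nonempty level set. For nonempty $A\subseteq[L]$ put
$$f_A(x_A)=\big(f(x_A,y):y\in\mathcal X_{A^c}\big),\qquad f_{[L]}=f.$$
A *collision* of $f_A$ is a pair $c=\{x,x'\}$ of distinct points in one fiber of $f_A$. Its *difference set* is $D(c)=\{l:x_l\ne x'_l\}$. A collision with difference set $D$ is a *$D$-collision*.

A *split* of $A$ is a partition into two nonempty parts. A set *crosses* the split if it meets both parts, and a collision crosses it if its difference set does. A nonempty family of nonempty subsets of $A$ *connects* $A$ if every split is crossed by some member. Such a family covers $A$.

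Call $A$ **linked** if the difference sets of the collisions of $f_A$ connect $A$. For $|A|=1$ this means that $f_A$ is not injective. Call $f$ **unlinked** if no set is linked.

### Previous results

Han and Kobayashi [3] showed that the following condition is necessary for SW-optimality, and sufficient when $L=2$:

> **(HK)** For no nonempty $A$ does $f_A$ have an $A$-collision.

For $L\ge3$ they gave a sufficient condition that does not match it.

Kuzuoka and Watanabe [4] obtained a different two-terminal dichotomy for "smooth" sources, which may have memory. Watanabe [5] extended that dichotomy to all $L$, noting that this does not solve the i.i.d. problem. For i.i.d. sources he improved the sufficient condition of [3] by a recursive use of conditional independence. To my knowledge this is the best previous result. A 2026 report [6] still records only partial results beyond two encoders.

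Tsujino and Watanabe [7] recently determined the sources for which (1) is optimal for one particular function, the two-terminal binary sum.

### New results

Let $c=\{x,x'\}$ be a collision with $|D(c)|=2$. Its *corners* are the two points other than $x,x'$ that take each coordinate from $x$ or from $x'$. Two such collisions are **interlocked** if each contains a corner of the other.

**Theorem 1 (three encoders).** Let $L=3$. Then $f$ is SW-optimal if and only if

1. $f$ satisfies (HK), and
2. any two collisions of $f$ whose difference sets are distinct and both of size two are interlocked.

**Theorem 2 (all $L$, with side information).** The following are equivalent:

1. $f$ is unlinked;
2. $f$ is SW-optimal with side information, for every finite $\mathcal S$;
3. $f$ is SW-optimal with side information, for $|\mathcal S|=L-1$.

**Theorem 3 (all $L$, without side information).** Every unlinked function is SW-optimal. Every SW-optimal function differs from an unlinked function on at most $4L^3\,8^L$ inputs, whatever the alphabet sizes.

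**Theorem 4 (hardness).** Deciding SW-optimality is coNP-hard when $L$ is part of the input and $f$ is given by its alphabets and its non-singleton fibers.

Two functions on $\{0,1\}^3$ show why Theorem 1 needs both a new code and a new converse.

- Suppose the only non-singleton fiber is $\{000,110,011\}$. Then (HK) holds, but $f$ is not SW-optimal.
- Suppose the only non-singleton fibers are $\{000,110\}$ and $\{100,111\}$. Then $f$ is SW-optimal. Yet under no positive law are the two sides of any split conditionally independent given $f(X)$. By Theorem 2, one bit of side information destroys its optimality.

### Method and credit

We build on two ideas of [4].

The first, which develops an argument of El Gamal [8], is that changing one source letter changes probabilities by a bounded factor. A code that computes a function must therefore reveal more than the function. Lemmas 5 and 6 below are versions of known arguments of this kind [3, 5, 9], and I claim no novelty for the implication 1⇒2 of Theorem 2 that they give. For Theorem 1 we combine them with channel degradation, which has been used for modulo sums [10, Problem 16.23; 11]. The terminal that is decoded first depends on the source.

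The second idea is that collisions placed at different times combine into one collision of a block. In [4] this is exploited by a source with memory. We show that memory is unnecessary when the difference sets are connected and a non-interference condition holds. Our code merges two words at each terminal. It then combines binning with Körner–Marton linear coding [12], as in [3] and Ahlswede–Han [13]. Multi-letter codes of this hybrid type also underlie [7].

## 2. Converse tools

Fix a positive law, possibly with side information, and a sequence of codes with error $\varepsilon_n\to0$. Put
$$Z_A=f_A(X_A),\qquad V_A=(M_A,X_{A^c}^n,S^n).$$
Say that $A$ is **recovered** if $H(X_A^n\mid V_A)=o(n)$. In that case
$$H(M_A)\ge I(X_A^n;M_A\mid X_{A^c}^n,S^n)=nH(X_A\mid X_{A^c},S)-o(n),$$
so inequality (1) holds for $A$.

**Lemma 5.** For every nonempty $A$, $H(Z_A^n\mid V_A)=o(n)$.

*Proof.* Let $\pi>0$ be the least probability of a letter $(x,s)$. Fix a time $i$ and $y\in\mathcal X_{A^c}$, and replace $X_{A^c}(i)$ by $y$. The law of the modified block is pointwise at most $P^n/\pi$. So the decoder errs on it with probability at most $\varepsilon_n/\pi$.

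All decoder inputs for the modified block can be computed from $V_A$. Trying every $y$ therefore gives $Z_A(i)$ with error probability at most $|\mathcal X|\varepsilon_n/\pi$. Apply Fano's inequality and sum over $i$. ∎

We will use the following fact.

> **(F)** If any two points of a set $F\subseteq\mathcal X_B\times\mathcal X_C$ agree on $B$ or agree on $C$, then $x_B$ or $x_C$ is constant on $F$.

Indeed, two points that differ on $B$ share their $C$-part. Any other point differs on $B$ from one of them, so it has the same $C$-part.

**Lemma 6.** Suppose no collision of $f_A$ crosses the split $\{B,C\}$ of $A$. If $B$ and $C$ are recovered, so is $A$.

*Proof.* Put $Q=(Z_A,X_{A^c},S)$. By (F), one of $X_B,X_C$ is constant given each value of $Q$. Hence $X_B^n$ and $X_C^n$ are conditionally independent given $Q^n$, and
$$H(X_B^n\mid M_B,Q^n)=H(X_B^n\mid M_B,Q^n,X_C^n)\le H(X_B^n\mid V_B)=o(n).$$
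The same holds for $C$. By Lemma 5,
$$H(X_A^n\mid V_A)\le H(Z_A^n\mid V_A)+H(X_B^n\mid M_B,Q^n)+H(X_C^n\mid M_C,Q^n)=o(n).\qquad∎$$

**Corollary 7.** If no nonempty subset of $A$, including $A$ itself, is linked, then $A$ is recovered.

*Proof.* Induct on $|A|$, using Lemma 5 for $|A|=1$ and Lemma 6 otherwise. ∎

For the next lemma there is no side information. Fix a terminal $l$, put $B=[L]\setminus\{l\}$, and write points as $(\xi,y)\in\mathcal X_l\times\mathcal X_B$. A fiber $F$ of $f$ is *$l$-ambiguous* if $x_l$ is not constant on it. It is **absorbed into** a set $E\subseteq\mathcal X$ if there is a probability distribution $\kappa_F$ on $\mathcal X_B$ such that
$$\mu_F(\xi,y):=\Pr(X_l=\xi,\ X\in F)\,\kappa_F(y)\ \le\ P(\xi,y)\,\mathbf 1[(\xi,y)\in E]\quad\text{for all }\xi,y.$$

**Lemma 8.** Suppose $\{l\}$ and $B$ are recovered, and the $l$-ambiguous fibers are absorbed into pairwise disjoint sets. Then $[L]$ is recovered.

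*Proof.* Let $r=P-\sum_F\mu_F$, summed over the $l$-ambiguous fibers. Disjointness gives $r\ge0$. Moreover, $\sum_y r(\xi,y)$ is the total probability of the fibers on which $x_l$ is constantly $\xi$. For each of those fibers, let $\kappa_F$ be $r(\xi,\cdot)$ normalized. Then $\sum_F\mu_F=P$, where the sum is now over all fibers.

Let $Z=f(X)$. Independently at each time $i$, draw $Y(i)$ from $\kappa_F$, where $F$ is the fiber specified by $Z(i)$. Then $(X_l^n,Y^n)$ has the same law as $(X_l^n,X_B^n)$. By data processing,
$$H(X_l^n\mid M_l,Z^n)\le H(X_l^n\mid M_l,Y^n)=H(X_l^n\mid V_{\{l\}})=o(n).$$
Consequently
$$H(X^n\mid M_{[L]})\le H(Z^n\mid M_{[L]})+H(X_l^n\mid M_l,Z^n)+H(X_B^n\mid V_B)=o(n).\qquad∎$$

## 3. A code that beats Slepian–Wolf

We use two standard facts about i.i.d. sources.

- Sources $(U_l)_{l\in A}$ can be encoded separately and reproduced at any sum rate above $H(U_A\mid S)$, if the decoder knows $S$ [1, 2].
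- Let $\Delta$ take values in $\mathbb F_3$. Let $G$ be a uniformly random matrix over $\mathbb F_3$ with $m$ columns and $\lceil mR/\log3\rceil$ rows, where $R>H(\Delta\mid U)$. Then $\Delta^m$ can be decoded from $(G\Delta^m,U^m)$ with average error tending to zero [14].

Fix $A$ and let $\Omega=\mathcal X_A\times\mathcal S$. A *marked collision* is a pair $\{(x,s),(x',s)\}$, where $\{x,x'\}$ is a collision of $f_A$. When $|\mathcal S|=1$ this is just a collision.

A **shadow** of $c=\{\omega,\omega'\}$ is a pair $\{u,u'\}$ of distinct points of $\Omega$ such that
$$\{u_l,u'_l\}=\{\omega_l,\omega'_l\}\quad\text{in every coordinate } l \text{ where } u_l\neq u'_l.$$
This includes the $\mathcal S$-coordinate. So the two points of a shadow have the same mark and differ only inside $D(c)$.

**Proposition 9.** Let $c_1,\dots,c_k$ be marked collisions of $f_A$ whose difference sets connect $A$. Suppose that, for each $j$, the only shadow of $c_j$ contained in $C_j=c_1\cup\dots\cup c_j$ is $c_j$ itself. Then for some positive law on $\mathcal X\times\mathcal S$ there is an achievable rate tuple with
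$$\sum_{l\in A}R_l<H(X_A\mid X_{A^c},S).$$

*Proof.* **Step 1: weights and two words.** Let $K=2k+1$. For $\omega\in C_k$ put $w(\omega)=K^j$, where $j$ is least with $\omega\in C_j$. Outside $C_k$ put $w(\omega)=K^{k+1}$. The weight of a word is the sum of the weights of its letters.

Write $c_j=\{\omega^j,\omega'^j\}$. Form words $\alpha,\alpha'\in\Omega^N$, each made of $k$ segments. Segment $j$ consists of $K^{k-j}$ copies of $\omega^j$ in $\alpha$, and of $\omega'^j$ in $\alpha'$. Call a word *light* if its weight is at most $W=kK^k$. Both $\alpha$ and $\alpha'$ are light.

For $t\in\Omega^N$ let $t_l$ be the word seen by terminal $l$. Since the difference sets cover $A$, we have $\alpha_l\ne\alpha'_l$ for every $l\in A$. Define
$$U_l(t)=\begin{cases}*&\text{if }t_l\in\{\alpha_l,\alpha'_l\},\\ t_l&\text{otherwise.}\end{cases}$$
Let $U(t)$ consist of all the $U_l(t)$ together with the side-information word of $t$. Thus $U(\alpha)=U(\alpha')$.

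**Step 2: if $t\ne t'$ are light and $U(t)=U(t')$, then $\{t_A,t'_A\}=\{\alpha_A,\alpha'_A\}$.** For $l\in A$ put

- $\sigma_l=0$ if $t_l=t'_l$;
- $\sigma_l=1$ if $(t_l,t'_l)=(\alpha_l,\alpha'_l)$;
- $\sigma_l=-1$ if $(t_l,t'_l)=(\alpha'_l,\alpha_l)$.

These cases are exhaustive.

Fix $j$. At some position of segment $j$, the letters $u,u'$ of $t,t'$ both lie in $C_j$. Otherwise
$$w(t)+w(t')\ge K^{k-j}K^{j+1}>2W.$$
If $u=u'$, then $\sigma=0$ on $D(c_j)$. If $u\neq u'$, then $\{u,u'\}$ is a shadow of $c_j$, so it equals $c_j$. Then $\sigma$ is constantly $1$ or constantly $-1$ on $D(c_j)$.

Thus $\sigma$ is constant on each $D(c_j)$, and by connectivity it is constant on $A$. It is nonzero because $t\ne t'$. This proves the claim.

**Step 3: what the decoder needs.** Fix $l_0\in A$ and define, in $\mathbb F_3$,
$$T_l=\mathbf 1[t_l=\alpha_l],\qquad \Delta_l=T_l-T_{l_0}\qquad(l\in A).$$
Clearly $(U,T)$ determines $t$. The pair $(U,\Delta)$ determines all $N$ values of $f_A$:

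- If some $\Delta_l\ne0$, its value determines $T_{l_0}$, and hence $T$.
- If $\Delta=0$ and some $U_l\ne*$, then $T=0$.
- If $\Delta=0$ and every $U_l=*$, then $t_A\in\{\alpha_A,\alpha'_A\}$. These two words have the same values of $f_A$.

By Step 2, distinct light words with the same $U$ both have $\Delta=0$. So on light words, $\Delta$ is a function of $U$.

**Step 4: the source.** For $0<\epsilon<1$, give $(X_A,S)$ the law $P(\omega)=\epsilon^{w(\omega)}/\Gamma$, where $\Gamma\le|\Omega|$ is the normalizing constant. Let $X_{A^c}$ be uniform and independent of $(X_A,S)$. This is a positive law.

Put $g=\epsilon^W/\Gamma^N$. Both $\alpha$ and $\alpha'$ have probability at least $g$, and $\epsilon^W|\Omega|^{-N}\le g\le1$. Condition also on whether the source word lies in $\{\alpha,\alpha'\}$, and use $h(p)\ge2\min(p,1-p)$ for the binary entropy. This gives
$$H(X_A^N\mid U)\ge2g.\tag{2}$$
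Weights are integers, so the words that are not light have total probability at most $\eta=|\Omega|^N\epsilon g$. By Step 3 and Fano's inequality, as $\epsilon\to0$,
$$\rho:=\max_l H(\Delta_l\mid U)\le h(\eta)+\eta=g\cdot O\big(\epsilon\log(1/\epsilon)\big).$$
Fix $\epsilon$ so small that $|A|\rho<g$.

**Step 5: the code.** Treat $N$ source letters as one letter, and code over $m$ such letters. Terminals outside $A$ send their data uncompressed. Terminals in $A$ send the $U_l^m$ by Slepian–Wolf coding. Each also sends $GT_l^m$, using one common matrix $G$ of rate slightly above $\rho$.

The decoder finds $U^m$, subtracts to obtain every $G\Delta_l^m$, and decodes every $\Delta_l^m$. By the union bound, one matrix works for all $l$. Step 3 gives the values of $f_A$, and with $X_{A^c}$ these give the values of $f$.

By (2), the sum rate of the terminals in $A$ can be made arbitrarily close to
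$$\frac{H(U_A\mid S^N)+|A|\rho}{N}=H(X_A\mid S)-\frac{H(X_A^N\mid U)-|A|\rho}{N}<H(X_A\mid X_{A^c},S)-\frac gN.\qquad∎$$

The case $k=1$, $|\mathcal S|=1$ recovers the necessity of (HK).

## 4. Three encoders: proof of Theorem 1

### Necessity

We have just seen that (HK) is necessary. Let $a,b$ be collisions with distinct two-element difference sets that are not interlocked. Name them so that $a$ contains no corner of $b$. Their difference sets connect $[3]$. We apply Proposition 9 with $c_1=a$, $c_2=b$ and $|\mathcal S|=1$.

The hypothesis for $c_1$ is trivial. Let $\{u,u'\}\subseteq a\cup b$ be a shadow of $b$. It is not $a$, since $D(a)\not\subseteq D(b)$. So one of its points, say $u$, lies in $b$. Then $u'$ is either the other point of $b$ or a corner of $b$. No corner of $b$ lies in $a\cup b$, so the shadow is $b$. Hence $f$ is not SW-optimal.

### Sufficiency

Assume conditions 1 and 2. Fix a positive $P$ and codes with vanishing error. By (HK), no set of size one or two is linked, so all such sets are recovered by Corollary 7. It remains to show that $[3]$ is recovered.

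**Step 1: the shape of an interlocked pair.** Let $a$ be a $\{1,2\}$-collision and $b$ a $\{2,3\}$-collision. Let $q\in b$ be a corner of $a$. Write $a=\{v,p\}$, where $v$ differs from $q$ only in coordinate 1, and $p$ differs from $q$ only in coordinate 2.

Both corners of $b$ have first coordinate $q_1$, so the corner of $b$ that lies in $a$ is $p$. We therefore have a path
$$v\ \overset{1}{\longrightarrow}\ q\ \overset{2}{\longrightarrow}\ p\ \overset{3}{\longrightarrow}\ v',\qquad a=\{v,p\},\quad b=\{q,v'\},\tag{3}$$
in which each step changes only the indicated coordinate. Call $(p,q)$ the *hinge* of $(a,b)$. The same description holds for other pairs of difference sets, after permuting the terminals.

**Step 2: at most two difference sets of size two occur.** Suppose all three occur, and pick one collision for each. By (3), at each terminal two of these collisions use the same two letters, and the third uses one of those letters. So all three lie in a copy of $\{0,1\}^3$.

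The two points of each collision have equal parity. By (3), interlocked collisions have opposite parities. Three parities cannot be pairwise opposite, which proves the claim.

By (HK) there is no $\{1,2,3\}$-collision. So if at most one difference set of size two occurs, some split of $[3]$ is uncrossed, and Lemma 6 finishes the proof. We may now assume that exactly $\{1,2\}$ and $\{2,3\}$ occur.

**Step 3: the fibers.** Call a fiber *left* if it contains a $\{1,2\}$-collision, and *right* if it contains a $\{2,3\}$-collision. No fiber is both, because $v$ and $v'$ in (3) would then form a $\{1,2,3\}$-collision.

By (F), $x_3$ is constant on each left fiber, and $x_1$ is constant on each right fiber. In every other fiber, any two points differ in a single coordinate, so the fiber lies on an axis-parallel line. Hence every 1-ambiguous fiber is either left or lies on a line in direction 1.

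Let $F$ be a left fiber, lying in the plane $x_3=\gamma$, and let $b$ be any $\{2,3\}$-collision. For every $\{1,2\}$-collision $a$ in this plane, the hinge $(p,q)$ of $(a,b)$ is the same. Indeed, $q$ is the unique point of $b$ in the plane, and $p$ is the unique corner of $b$ in the plane. So all these collisions $a$ contain $p$. This has three consequences.

- **(i)** $F$ is the only left fiber in its plane.
- **(ii)** $F'=F\setminus\{p\}$ contains no $\{1,2\}$-collision, so it lies on an axis-parallel line.
- **(iii)** Every $x\in F'$ has $x_2\in\{p_2,q_2\}$.

To check (iii), take a $\{1,2\}$-collision $\{v,p\}\subseteq F$. By (3), $v_2=q_2$ and $v_1\ne p_1$. Suppose $x\in F'$ has $x_2\notin\{p_2,q_2\}$. Then (ii) forces $x_1=v_1$. So $\{x,p\}$ is a $\{1,2\}$-collision, and (3) gives $x_2=q_2$, a contradiction.

**Step 4: if $P(p)\le P(q)$, then $F$ is absorbed into $F\cup\{q\}$ at terminal 1.** Let $\kappa_F$ be the law of $(X_2,X_3)$ given $X\in F'$. By (ii), $X_1$ and $(X_2,X_3)$ are independent given $X\in F'$. Therefore
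$$\mu_F(\xi,y)=P(\xi,y)\,\mathbf 1[(\xi,y)\in F']+P(p)\,\mathbf 1[\xi=p_1]\,\kappa_F(y).$$
By (iii), the second term is supported on $\{p,q\}$. Its total mass is $P(p)=\min(P(p),P(q))$. Neither $p$ nor $q$ belongs to $F'$, since $q$ lies in a right fiber. This proves the claim.

**Step 5: choosing the terminal.** There are two cases.

*Case A: every left fiber $F$ has a $\{2,3\}$-collision $b$ whose hinge satisfies $P(p)\le P(q)$.* Absorb each left fiber into $F\cup\{q\}$. A fiber on a line in direction 1 is absorbed into itself, with $\kappa_F$ a point mass.

These sets are pairwise disjoint. The added points $q$ lie in right fibers, which are not 1-ambiguous, and by (i) they lie in different planes. Lemma 8 applies with $l=1$.

*Case B: some left fiber $F$ has $P(p)>P(q)$ for every $\{2,3\}$-collision $b$.* Fix a $\{1,2\}$-collision $a\subseteq F$. Every right fiber contains some $\{2,3\}$-collision $b$, and the hinge of $(a,b)$ has $P(q)<P(p)$.

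Exchanging terminals 1 and 3 reverses the path (3). It exchanges left with right, and $p$ with $q$. After this exchange we are in Case A, so Lemma 8 applies with $l=3$.

In both cases $[3]$ is recovered. ∎

## 5. Any number of encoders

Consider a family that connects $A$ and has no proper subfamily that does. It has at most $\max(1,|A|-1)\le L-1$ members, because when they are added one at a time, each must reduce the number of connected components (for $|A|\ge2$). Also, no member contains another.

### Proof of Theorem 2

Corollary 7 gives 1⇒2, and 2⇒3 is trivial.

For 3⇒1, suppose $A$ is linked. Choose collisions $c_1,\dots,c_k$ of $f_A$ whose difference sets form a minimal connecting family. Since $k\le L-1$, we can give $c_j$ the mark $j$.

The two points of a shadow have the same mark. So a shadow of $c_j$ inside $c_1\cup\dots\cup c_k$ is some $c_i$ with $D(c_i)\subseteq D(c_j)$. Minimality gives $i=j$. Proposition 9 now shows that statement 3 fails. ∎

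### Proof of Theorem 3

The first assertion follows from Theorem 2. For the second, let $f$ be SW-optimal. By (HK), no singleton is linked.

Fix $A$ with $|A|\ge2$, and put $m=L^32^{L+1}$. Call $D\subseteq A$ *rich* if $f_A$ has $m$ pairwise disjoint $D$-collisions. We claim that the rich sets do not connect $A$.

Suppose they do, and take a minimal connecting family $D_1,\dots,D_k$ of rich sets. Independently for each $j$, choose $c_j$ uniformly from $m$ disjoint $D_j$-collisions. For indices $j,i,i'$ with $i\notin\{j,i'\}$, consider the event that some shadow of $c_j$ has one point in $c_{i'}$ and the other in $c_i$.

Given $c_j$, a shadow is determined by one of its points and the set of coordinates where its points differ. So, given $c_j$ and $c_{i'}$, there are at most $2^{L+1}$ candidates for the other point. Each lies in $c_i$ with probability at most $1/m$. There are fewer than $L^3$ triples, so some choice avoids all these events.

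For this choice, let a shadow of $c_j$ have one point in $c_i$ and the other in $c_{i'}$. If $i\ne i'$, one of the two indices differs from $j$, and an excluded event occurs. So $i=i'$, the shadow is $c_i$, and $D_i\subseteq D_j$. Minimality gives $i=j$. Proposition 9 with $|\mathcal S|=1$ now contradicts SW-optimality. This proves the claim.

Hence some split of $A$ is crossed by no rich set. For each $D$ crossing it, take a maximal family of disjoint $D$-collisions of $f_A$. Let $E_A$ be the set of all points of all these collisions. Then $|E_A|\le 2^L\cdot2m=4L^34^L$, and every collision of $f_A$ that crosses the split meets $E_A$.

For each $A$ and each $e\in E_A$, choose one point of $\mathcal X$ extending $e$. Give every chosen point its own new function value, and call the resulting function $f'$. At most $4L^38^L$ values have changed.

Every collision of $f'_A$ is a collision of $f_A$ that avoids $E_A$. So no set is linked for $f'$. ∎

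## 6. Hardness: proof of Theorem 4

Satisfiability remains NP-hard when every variable occurs in exactly three distinct clauses, twice positively and once negatively. This is a standard reduction (cf. [15]). First duplicate every clause. Then replace the $r\ge2$ occurrences of each variable by new variables $y_1,\dots,y_r$, and add the clauses $\neg y_i\vee y_{i+1}$ cyclically. Finally, negate variables as needed.

From such a formula, with variable set $V$, we construct a function that is SW-optimal exactly when the formula is unsatisfiable.

**Construction.** There is a central terminal $0$ with alphabet $V\times\{0,1\}$, and one binary terminal for each clause. Write points as $[v,\theta,z]$, where $(v,\theta)$ is the central letter and $z$ is the vector of clause coordinates.

Suppose $v$ occurs positively in clauses $i,k$ and negatively in clause $j$. With $e_i$ denoting unit vectors, put
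$$z^v_0=0,\qquad z^v_1=e_i,\qquad z^v_2=e_i+e_j,\qquad z^v_3=e_i+e_j+e_k,$$
$$c_{v,r}=\big\{[v,0,z^v_{r-1}],\ [v,1,z^v_r]\big\}\qquad(r=1,2,3).$$
These pairs are disjoint. Let them be the non-singleton fibers of $f$. The pairs $c_{v,1},c_{v,2},c_{v,3}$ represent the occurrences of $v$ in clauses $i,j,k$, and their difference sets are $\{0,i\},\{0,j\},\{0,k\}$. The construction takes polynomial time.

**Satisfiable formulas.** Fix a satisfying assignment and choose one true occurrence in each clause. The chosen difference sets connect all terminals. Also, $c_{v,2}$ is never chosen together with $c_{v,1}$ or $c_{v,3}$.

Consider a shadow of a chosen $c_{v,r}$ inside the union of the chosen pairs. Its two points have the same variable $v'$ and differ in at most one clause coordinate. By inspection, it is one of the following:

- a chosen pair $c_{v',r'}$;
- the pair $\{[v',1,z_1^{v'}],[v',0,z_2^{v'}]\}$, where $c_{v',1}$ and $c_{v',3}$ are both chosen.

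In both cases the central letters differ, so $v'=v$. The differing clause coordinate must be that of $c_{v,r}$. In the first case this gives $r'=r$. In the second it gives $r=2$, which is impossible. By Proposition 9, $f$ is not SW-optimal.

**Unsatisfiable formulas.** For every proper subset $A$ of the terminals, $f_A$ is injective. Otherwise, varying a coordinate outside $A$ would give two distinct collisions of $f$ with the same variable and the same clause. By Lemma 5, every proper subset is recovered.

Fix a positive $P$. Call $c_{v,r}$ *strong* if
$$P[v,0,z^v_{r-1}]>P[v,1,z^v_{r-1}]\quad\text{and}\quad P[v,1,z^v_r]>P[v,0,z^v_r].$$
The pairs $c_{v,r}$ and $c_{v,r+1}$ cannot both be strong. Set $v$ false exactly when $c_{v,2}$ is strong. This assignment makes every strong occurrence true. Since the formula is unsatisfiable, some clause $i$ has no strong occurrence.

The $i$-ambiguous fibers are exactly the pairs $c_{v,r}$ belonging to clause $i$. Each is absorbed into
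$$\big\{[v,\theta,z^v_{r-1}],\ [v,\theta,z^v_r]\big\},$$
with $\theta=1$ if the first inequality above fails and $\theta=0$ otherwise. Here $\kappa_F$ is the point mass on the common part of these two points outside coordinate $i$.

These sets involve distinct variables, so they are disjoint. By Lemma 8 the full set of terminals is recovered, and $f$ is SW-optimal. ∎

## 7. What remains open

For fixed $L\ge4$ without side information, Theorem 3 confines the SW-optimal functions to a bounded distance from the unlinked ones. It does not decide which of the nearby functions are SW-optimal. Theorem 4 concerns functions given by their fibers, and does not rule out an algorithm polynomial in the size of the full table.
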